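\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\epsin}{\varepsilon_{in}}
\newcommand{\Om}{\Omega}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Sd}{\mathsf{S}}
\newcommand{\Kf}{\mathfrak{K}}
\newcommand{\qf}{\mathfrak{q}}
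\newcommand{\spd}{\mathfrak{s}}
\newcommand{\dft}{\mathfrak{d}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jump}[1]{[#1]}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{\bfseries Nonlinear stabilization of a moving interface in a weakly
hyperbolic sedimentation model: exact decay rates and feedback from the
interface level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove local exponential stabilization of a sediment bed in the
\emph{nonlinear} $2\times2$ model of a continuous settler. Amirat, Andrieu,
Bajodek and Valentin stabilized the linearization of this model by a full-state
forwarding law, under a dissipation condition and a small-gain condition. We
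replace these by a spectral condition that is necessary and sufficient for
nonlinear exponential stability, and we determine the decay rate exactly. For
their drag law the condition always holds, whatever the stiffness and the
thickness of the bed. For general constitutive laws the bed can be unstable,
but its high frequencies always decay, at an explicit rate $\omega_\infty>0$.
For every bed and all but countably many feed heights, a finite-dimensional
controller that measures only the \emph{interface level} then gives the
nonlinear system any decay rate below $\omega_\infty$. No strictly proper
controller of this kind gives a rate above $\omega_\infty$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a continuous settler, particles fall from a feed inlet onto a compressed
bed, which a pump drains from below. The operator uses the pump to hold the
surface of the bed at a given level. When momentum is included in the model,
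this surface, the \emph{interface}, is a shock. The equations are strictly
hyperbolic under it, while above it their flux Jacobian is a Jordan block.

Amirat, Andrieu, Bajodek and Valentin \cite{AABV} formulated this control
problem and designed a forwarding law for it. Their main result
\cite[Theorem~18]{AABV} is the exponential stability of the linearized closed
loop. It requires a dissipation condition and a small-gain condition, which in
their example hold only for stiff and thin beds. The certified rate is far
below the assigned one, and the law needs the whole distributed state. They
single out the nonlinear system as the main open question, and also ask for a
sharper certificate and for an observer.

We address these questions together.

\begin{quote}
\emph{For which stationary profiles does forwarding stabilize the nonlinear
system, and at what rate? What can be achieved when only the interface level
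is measured?}
\end{quote}
Our answers are the following.
\begin{enumerate}[label=(\arabic*),leftmargin=2em,itemsep=2pt]
\item The nonlinear closed loop is locally exponentially stable if and only if
the zeros of an explicit entire function stay in a half-plane
$\re s\le-\omega<0$. The largest such $\omega$ is the exact decay rate
(Theorem~\ref{thm:main}). This covers all the cases of
\cite[Theorem~18(iii)]{AABV}, and gives the sharp rate in the energy space
used there as well.
\item With the solid fraction as the space variable, the bed is a damped string
(Section~\ref{sec:string}). If its damping $d$ is nonnegative, forwarding
stabilizes the nonlinear system for every assigned pole
(Theorem~\ref{thm:stab}(i)). For the drag law of \cite{AABV}, $d>0$ on every
admissible profile (Section~\ref{ssec:drag}).
\item For other drag laws the bed can have unstable oscillating modes, which
forwarding does not move (Proposition~\ref{prop:unstable}). However, the
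high-frequency rate $\omega_\infty$ is positive for all constitutive laws and
all profiles (Lemma~\ref{lem:mu}).
\item We determine the best rate that finite-dimensional, strictly proper
feedback from the interface level can give to the nonlinear system. For a
given bed, it is positive outside a locally finite set of feed heights, and
equal to $\omega_\infty$ outside a countable set
(Theorem~\ref{thm:stab}(ii)).
\end{enumerate}
The nonlinear results are local. We estimate neither the basin of attraction
nor the order of the controller (Section~\ref{sec:conclusion}).

The model, the class of solutions, the fixed-domain map and the forwarding law
are those of \cite{AABV}. The other related work is as follows.
\begin{itemize}[leftmargin=1.5em,itemsep=2pt]
\item \emph{Control of shocks.} Piecewise constant shocks are stabilized by
boundary feedback in \cite{BCHS1,Per} for scalar laws and in \cite{BCHS2} for
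hydraulic jumps. Here the profile is not piecewise constant, and one side of
the shock is weakly hyperbolic.
\item \emph{Stability of non-constant shocks.} Steady transonic shocks on an
interval are treated in \cite{LRXX,RXX}, without feedback, through a wave
equation that dissipates energy at the shock. The idea of reducing the
eigenvalue problem to a quadratic Sturm--Liouville pencil is taken from the
work of Sukhtayev, Yang and Zumbrun on hydraulic shocks \cite{SYZ}.
\item \emph{From spectral to nonlinear stability.} This implication can fail
for quasilinear boundary problems \cite{CN}. For strictly hyperbolic shocks on
the line, it is proved in \cite{YZ,FR} by combining linear decay with a
damping estimate for the derivatives, and we follow this strategy. B\"arlin
\cite{Bar} obtains such estimates in the supremum norm along characteristics.
Removing the off-diagonal couplings by lower-order corrections is also his
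method, and goes back to Lax \cite{Lax}; see \cite{NRL} for the linear theory
on an interval.
\item \emph{Finite-dimensional controllers.} We use the classical splitting of
a transfer function into a rational unstable part and a stable
remainder \cite{CG}.
\end{itemize}

Throughout, $\jump{g}=g^+-g^-$ is the trace below the interface minus the trace
above it. A prime is a derivative with respect to the solid fraction, and
$\nabla$ is a Fr\'echet derivative. The subscripts $I$ and $b$ denote values of
the stationary bed at the interface and at the bottom. We set
$\CC_\beta\triangleq\{s\in\CC:\re s\ge-\beta\}$.

\section{Problem statement}
\label{sec:model}

\subsection{The model and its solutions}

The depth $z$ runs from the inlet $z=0$ to the bottom $z=z_b$. The state
$y=(\eps,f)$ consists of the solid fraction and the solid flux, $v=f/\eps$ is
the particle velocity, and the underflow velocity $v_m(t)$ is the input. The
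equations are
\begin{equation}\label{eq:model}
  \partial_t\eps+\partial_zf=0,\qquad
  \partial_tf+\partial_zF=K\eps-\Rc(\eps)(f-\eps v_m),\qquad
  F\triangleq\frac{f^2}{\eps}+\sigma_e(\eps),
\end{equation}
\begin{equation}\label{eq:bc}
  \eps(t,0)=\epsin,\qquad v(t,0)=v_m(t)+K/\gamma,\qquad v(t,z_b)=v_m(t),
\end{equation}
with constants $K,\gamma>0$ and $0<\epsin<\eps_c<1$. The stress $\sigma_e$ and
the drag $\Rc$ are continuous on $[0,1)$ and, as in \cite{AABV},
\begin{equation}\label{eq:laws}
\begin{gathered}
  \sigma_e=0\ \text{ and }\ \Rc=\gamma\ \text{ on }[0,\eps_c],\qquad
  \sigma_e\in C^2([\eps_c,1)),\quad\Rc\in C^1([\eps_c,1)),\\
  \sigma_e'>0\ \text{ on }[\eps_c,1),\qquad \Rc'>0\ \text{ on }(\eps_c,1).
\end{gathered}
\end{equation}
The sound speed is $c\triangleq\sqrt{\sigma_e'(\eps)}$.

\begin{definition}[Admissible solution, {\cite[Definition~3]{AABV}}]
\label{def:adm}
Let $v_m\ge0$ be $C^2$. An \emph{admissible solution} consists of a $C^1$ curve
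$z_s(t)\in(0,z_b)$ and a state $y$ that is $C^1$ up to the boundary on each
side of it, solves \eqref{eq:model}--\eqref{eq:bc} there, and satisfies
\begin{equation}\label{eq:RH}
  \dot z_s=\spd\triangleq\jump{f}/\jump{\eps},\qquad
  \jump{f}^2=\jump{\eps}\jump{F}.
\end{equation}
On the closed upper zone we require $0<\eps<\eps_c$, $v>\dot z_sz/z_s$ and the
continuity of $\partial_z^2v$. On the closed bed we require $\eps_c<\eps<1$ and
$|v-\dot z_s(z_b-z)/(z_b-z_s)|<c$.
\end{definition}

\subsection{Stationary profiles}

We fix a stationary admissible solution $y^*$, with input $v_m^*>0$ and
interface $z_s^*$, and set $\Om_1^*=(0,z_s^*)$, $\Om_2^*=(z_s^*,z_b)$ and
$J\triangleq\eps_I-\epsin>0$. Up to the end of Section~\ref{sec:design}, the
coefficients $\eps,v,c,\Rc$ are evaluated on this profile. The flux $f^*$ is
constant, and on $\Om_1^*$ we have $\eps=\epsin$ and
$v=\lambda\triangleq v_m^*+K/\gamma$. Let
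\begin{equation*}
  a\triangleq c^2-v^2,\qquad
  \Gamma(\eps)\triangleq K\eps-\Rc(\eps)(f^*-\eps v_m^*).
\end{equation*}
On $\Om_1^*$, $a=-\lambda^2$, $\Gamma=0$ and $\Gamma'=\gamma\lambda$. In the
bed, $a>0$ and
\begin{equation}\label{eq:steady}
  a\,\partial_z\eps=\Gamma(\eps).
\end{equation}
The bottom condition gives $\Gamma_b=K\eps_b>0$. Since \eqref{eq:steady} is an
autonomous equation with $C^1$ coefficients, its solution never meets a zero of
$\Gamma$. Hence, in the bed, $\Gamma>0$, $\eps$ increases from $\eps_I$ to
$\eps_b$, and $v=f^*/\eps\ge v_m^*$.

We call $z_s^*$ the \emph{feed height}. If it is changed while the thickness
$z_b-z_s^*$ is kept, the translated bed is again stationary, with the same
$v_m^*$.

\section{Fixed-domain reformulation and the characteristic function}
\label{sec:fixed}

\subsection{Linearization}

Let $\eta=z_s-z_s^*$ and $u=v_m-v_m^*$. Let $\chi$ be affine on each $\Om_i^*$,
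with $\chi(0)=\chi(z_b)=0$ and $\chi(z_s^*)=1$. The transported state
$y_c(t,x)\triangleq y(t,x+\eta(t)\chi(x))$ satisfies, on each $\Om_i^*$,
\begin{equation}\label{eq:fixed}
  \partial_ty_c+\frac{\partial_x(f,F)-\dot\eta\,\chi\,\partial_xy_c}
  {1+\eta\,\partial_x\chi}=\bigl(0,\ K\eps-\Rc(\eps)(f-\eps v_m)\bigr),
\end{equation}
where the flux and the source are evaluated at $y_c$. Instead of the deviation
$y_c-y^*$ we use Alinhac's good unknown \cite{Ali},
\begin{equation}\label{eq:good}
  \hat y=(\hat\eps,\hat f)\triangleq y_c-y^*-\eta\,\chi\,\partial_xy^* .
\end{equation}
By \eqref{eq:steady}, the terms containing $\chi$ cancel in the linearization.
With $\hat F\triangleq a\hat\eps+2v\hat f$, it reads
\begin{gather}
  \partial_t\hat\eps+\partial_x\hat f=0,\qquad
  \partial_t\hat f+\partial_x\hat F=\Gamma'\hat\eps-\Rc\hat f+\Rc\eps u,
  \label{eq:lin1}\\
  \hat\eps(0)=0,\qquad\hat f(0)=\epsin u,\qquad
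  \jump{\hat f}=J\dot\eta,\qquad\jump{\hat F}=-\Gamma_I\eta,\label{eq:lin2}\\
  \dft\triangleq(\hat f-v\hat\eps-\eps u)(z_b)=0.\label{eq:lin3}
\end{gather}

\subsection{The adjoint kernel}

In the bed, let $\theta(x)\triangleq\int_{z_s^*}^xv/a$. For $s\in\CC$, let
$\ell=(\ell_1,\ell_2)(\cdot\,;s)$ be the continuous function on $[0,z_b]$ that
solves, on each zone,
\begin{equation}\label{eq:adj}
\begin{gathered}
  a\,\partial_x\ell_2+\Gamma'\ell_2=s\ell_1,\qquad
  \partial_x\ell_1+2v\,\partial_x\ell_2=(s+\Rc)\ell_2,\\
  \ell(z_b)=\frac{e^{-s\theta_b}}{\Gamma_b}
  \Bigl(-\frac{c_b^2+v_b^2}{v_b},\,1\Bigr).
\end{gathered}
\end{equation}
We define the functional
$w_s\triangleq\int_0^{z_b}\ell\cdot\hat y\dd x-J\ell_1(z_s^*)\,\eta$ and the
entire functions
\begin{equation}\label{eq:DN}
\begin{aligned}
  D(s)&\triangleq\Gamma_I\ell_2(z_s^*)-sJ\ell_1(z_s^*),\qquad
  \nu(s)\triangleq\frac{a_be^{-s\theta_b}}{v_b\Gamma_b},\\
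  N(s)&\triangleq\int_0^{z_b}\Rc\eps\,\ell_2\dd x
  +\epsin(\ell_1+2\lambda\ell_2)(0)+\eps_b\nu(s).
\end{aligned}
\end{equation}

\begin{lemma}[Green identity]\label{lem:green}
Along every piecewise $C^1$ solution of \eqref{eq:lin1}--\eqref{eq:lin2},
\begin{equation}\label{eq:green}
  \dot w_s=s\,w_s-D(s)\,\eta+N(s)\,u+\nu(s)\,\dft .
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:lin1} in $\int\ell\cdot\partial_t\hat y$ and integrate by
parts on each zone. By \eqref{eq:adj}, the volume terms are
$s\int\ell\cdot\hat y+u\int\Rc\eps\ell_2$. The inlet contributes
$\epsin(\ell_1+2\lambda\ell_2)(0)u$, and the interface contributes
$J\ell_1(z_s^*)\dot\eta-\Gamma_I\ell_2(z_s^*)\eta$. The bottom contributes
$-\ell_1\hat f-\ell_2\hat F=\nu(\hat f-v\hat\eps)=\nu(\dft+\eps_bu)$.
Subtracting $J\ell_1(z_s^*)\dot\eta$ gives \eqref{eq:green}.
\end{proof}

Given $(s,\eta,u)\in\CC^3$, there is exactly one $\hat y(x)$ such that
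$e^{st}(\hat y,\eta,u)$ solves \eqref{eq:lin1}--\eqref{eq:lin2}. Indeed, since
$a\ne0$, these equations are a Cauchy problem for $(\hat f,\hat F)$ starting at
$x=0$, with a prescribed jump. For this solution $\dot w_s=sw_s$, so
\begin{equation}\label{eq:defect}
  \nu(s)\,\dft=D(s)\,\eta-N(s)\,u .
\end{equation}
The open-loop eigenvalues are therefore the zeros of $D$, and $N/D$ is the
transfer function from $u$ to $\eta$.

\section{The bed as a damped string}
\label{sec:string}

\subsection{Reduction to a string}

Since $\eps$ is increasing, it can serve as the coordinate of the bed. On
$[\eps_I,\eps_b]$, let
\begin{equation}\label{eq:d}
  \Sd\triangleq\frac vc\in(0,1),\qquad k\triangleq\frac{1-\Sd}{1+\Sd},\qquad
  m\triangleq\frac c\Gamma,\qquad
  d\triangleq\Rc-\frac{\eps v\,(v-v_m^*)}{c^2}\,\Rc' .
\end{equation}

\begin{lemma}[String equation]\label{lem:string}
The functions $\psi\triangleq e^{s\theta}\Gamma\ell_2$ and
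$\Upsilon\triangleq-e^{s\theta}(\ell_1+v\ell_2)$ satisfy
\begin{gather}
  \psi'=-s\Upsilon,\qquad\Upsilon'=-m^2(s+d)\,\psi,\qquad
  \psi_b=1,\qquad\Upsilon_b=m_b/\Sd_b,\label{eq:string}\\
  D(s)=\psi_I+sJ\,(\Upsilon_I+m_I\Sd_I\psi_I).\label{eq:Dstring}
\end{gather}
In particular, $\psi''=m^2s(s+d)\psi$ and $D(0)=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:steady}, $\partial_\eps=(a/\Gamma)\partial_x$ and
$\theta'=v/\Gamma=m\Sd$. Let $\varphi=\Gamma\ell_2$. The first equation of
\eqref{eq:adj} is $\varphi'=s\ell_1$, which gives $\psi'=-s\Upsilon$. The
second one then gives
\begin{equation*}
  \varphi''+2s\theta'\varphi'=s\,\Gamma^{-2}\bigl((s+\Rc)a+2v\Gamma'\bigr)\varphi .
\end{equation*}
Substitute $\varphi=e^{-s\theta}\psi$ and
$\theta''=-v/(\eps\Gamma)-v\Gamma'/\Gamma^2$. We obtain
\begin{equation*}
  \psi''=s\,\Gamma^{-2}\bigl(sc^2+\Rc a+\eps v\,(\Gamma/\eps)'\bigr)\psi .
\end{equation*}
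Since
\begin{equation}\label{eq:gprime}
  (\Gamma/\eps)'=\Rc v/\eps-(v-v_m^*)\Rc',
\end{equation}
the bracket equals $c^2(s+d)$. This is the equation for $\Upsilon$ when
$s\ne0$, and the case $s=0$ follows by continuity. The remaining formulas are
read from \eqref{eq:adj} and \eqref{eq:DN}.
\end{proof}

\subsection{High frequencies}

A wave crosses the bed and returns in the time $2T$, and we will see that its
amplitude is multiplied by $\mu$, where
\begin{equation}\label{eq:mu}
  T\triangleq\int_{\eps_I}^{\eps_b}m\dd\eps,\qquad
  \mu\triangleq k_Ik_b\exp\Bigl(-\int_{\eps_I}^{\eps_b}md\dd\eps\Bigr),\qquad
  \omega_\infty\triangleq-\frac{\ln\mu}{2T}.
\end{equation}
The damping $d$ is negative where the drag increases steeply. Its integral,
however, is always positive.

\begin{lemma}[High frequencies are damped]\label{lem:mu}
For every stationary admissible profile,
$\mu\le k_Ik_b\,\Gamma_I/(K\eps_I)<1$. Hence $\omega_\infty>0$.
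\end{lemma}

\begin{proof}
Let $g=\Gamma/\eps=K-\Rc(v-v_m^*)$, so that $0<g\le K=g_b$. Since $\Sd<1$ and
$(v-v_m^*)\Rc'\ge0$, \eqref{eq:d} and \eqref{eq:gprime} give
\begin{equation*}
  md=\frac1g\Bigl(\frac1\Sd\,\frac{\Rc v}{\eps}-\Sd\,(v-v_m^*)\Rc'\Bigr)
  \ge\frac{g'}{g}.
\end{equation*}
Therefore $\int md\dd\eps\ge\ln(K/g_I)\ge0$. Finally, $k_Ik_b<1$.
\end{proof}

\begin{lemma}[Asymptotics]\label{lem:asym}
There is $C_0>0$ such that, as $|s|\to\infty$ in $\CC$,
\begin{equation}\label{eq:asym}
  D(s)=C_0\,s\,\bigl(e^{sT}+\mu e^{-sT}+o(e^{T|\re s|})\bigr).
\end{equation}
On every half-plane $\CC_\beta$, $|N(s)|\le C_\beta(1+|s|)e^{T|\re s|}$.
\end{lemma}

Appendix~\ref{app:asym} contains the proof. The lemma has two consequences.
First, if $\beta<\omega_\infty$, then $|\mu e^{-2sT}|\le\mu e^{2\beta T}<1$ on
$\CC_\beta$. So $D$ has finitely many zeros in $\CC_\beta$, and $N/D$ is
bounded there for large $|s|$. Second, $D(s)<0$ for large negative $s$, while
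$D(0)=1$. So $D$ always has a negative real zero.

\subsection{Location of the eigenvalues}

\begin{proposition}[Zeros of $D$]\label{prop:zeros}
Assume that $d_0\triangleq\min d\ge0$.
\begin{enumerate}[label=(\roman*),leftmargin=2em,itemsep=1pt]
\item We have $\sup\{\re s:D(s)=0\}<0$.
\item If
\begin{equation}\label{eq:thin}
  (\eps_b-\eps_I)\Bigl(\frac14\int_{\eps_I}^{\eps_b}m^2d^2\dd\eps
  +\frac{d_0}2\,m_I\Sd_I\Bigr)\le1,
\end{equation}
then $D$ has at most one zero with $\re s>-d_0/2$, counted with multiplicity.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the symmetric bilinear form
\begin{equation*}
  \qf_s(\phi,\tilde\phi)\triangleq\int_{\eps_I}^{\eps_b}
  \bigl(\phi'\tilde\phi'+m^2s(s+d)\phi\tilde\phi\bigr)\dd\eps
  +s\frac{m_b}{\Sd_b}\phi_b\tilde\phi_b
  +\Bigl(s\,m_I\Sd_I+\frac1J\Bigr)\phi_I\tilde\phi_I .
\end{equation*}
By Lemma~\ref{lem:string} and an integration by parts,
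\begin{equation}\label{eq:form}
  \qf_s\bigl(\psi(\cdot\,;s),\phi\bigr)=\phi_I\,D(s)/J
  \qquad\text{for every }\phi\in C^1 .
\end{equation}
Let $D(s)=0$ and take $\phi=\bar\psi$. We get $M_2s^2+M_1s+M_0=0$, with
\begin{gather*}
  M_2=\int m^2|\psi|^2>0,\qquad M_0=\int|\psi'|^2+\frac{|\psi_I|^2}{J}>0,\\
  M_1=\int m^2d\,|\psi|^2+\frac{m_b}{\Sd_b}+m_I\Sd_I|\psi_I|^2>d_0M_2 .
\end{gather*}
Hence $\re s<0$. Since $D$ has finitely many zeros in $\CC_{\omega_\infty/2}$,
this proves (i).

A non-real zero has $\re s=-M_1/(2M_2)<-d_0/2$, so (ii) only concerns zeros in
$(-d_0/2,0)$. On this interval, $\partial_s\qf_s(\phi,\phi)>0$ for every real
$\phi$ with $\phi_b=1$. Let $s_1$ be such a zero and
$\psi_1=\psi(\cdot\,;s_1)$, so that $\qf_{s_1}(\psi_1,\cdot)=0$.
Differentiating \eqref{eq:form} at $s_1$ with $\phi=\psi_1$ shows that
$\partial_sD(s_1)\ne0$.

Suppose that $s_2\in(s_1,0)$ is another zero, and let
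$\psi_2=\psi(\cdot\,;s_2)$ and $\phi=\psi_2-\psi_1$. Then
\begin{equation*}
  \qf_{s_1}(\phi,\phi)=\qf_{s_1}(\psi_2,\psi_2)<\qf_{s_2}(\psi_2,\psi_2)=0 .
\end{equation*}
On the other hand, $\phi_b=0$, so $\sup\phi^2\le(\eps_b-\eps_I)\int\phi'^2$.
With $s_1(s_1+d)\ge-d^2/4$ and \eqref{eq:thin}, this gives
$\qf_{s_1}(\phi,\phi)\ge0$, a contradiction.
\end{proof}

By \eqref{eq:green}, the input has no effect on $w_s$ when $D(s)=N(s)=0$. We
therefore set, with $\inf\emptyset=+\infty$,
\begin{equation}\label{eq:omegastar}
  \omega_*\triangleq\min\Bigl\{\omega_\infty,\
  \inf\{-\re s:\ D(s)=N(s)=0\}\Bigr\}.
\end{equation}

\begin{proposition}[Common zeros are exceptional]\label{prop:generic}
Fix the bed and let the feed height $z_s^*>0$ vary. For each zero $s$ of $D$,
the heights at which $N(s)=0$ form a locally finite set. Consequently,
$\omega_*>0$ outside a locally finite set of heights, and
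$\omega_*=\omega_\infty$ outside a countable set.
\end{proposition}

\begin{proof}
Neither $D$ nor $\omega_\infty$ depends on $h=z_s^*$. On $\Om_1^*$, the system
\eqref{eq:adj} has constant coefficients, so $\ell(x)=\ell^\uparrow(x-h)$ for
an entire function $\ell^\uparrow$ independent of $h$. Hence $N(s)$ is entire
in $h$. By \eqref{eq:DN} and the second equation of \eqref{eq:adj},
\begin{equation*}
  \partial_hN(s)=\epsin\bigl(\gamma-(s+\gamma)\bigr)\ell_2^\uparrow(-h)
  =-s\,\epsin\,\ell_2^\uparrow(-h).
\end{equation*}
Let $D(s)=0$, so that $s\ne0$. If $\ell_2^\uparrow(0)$ were zero, \eqref{eq:DN}
would give $\ell(z_s^*)=0$, hence $\ell\equiv0$, which is false. So
$h\mapsto N(s)$ is not constant, and its zeros are isolated. To conclude,
recall that $D$ has countably many zeros, of which finitely many lie in
$\CC_{\omega_\infty/2}$.
\end{proof}

\section{Feedback design}
\label{sec:design}

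\subsection{The two feedback laws}

Let $s_0$ be a real zero of $D$ with $N(s_0)\ne0$, and let $\kappa>0$. The
\emph{forwarding law} is
\begin{equation}\label{eq:F}
  u=\Kf\,w,\qquad w\triangleq w_{s_0},\qquad
  \Kf\triangleq-\frac{s_0+\kappa}{N(s_0)}.\tag{F}
\end{equation}
In the nonlinear system, $w$ is evaluated on \eqref{eq:good}. By
Lemma~\ref{lem:asym} and Proposition~\ref{prop:generic}, a suitable $s_0$
exists for every bed, outside a locally finite set of feed heights.

A \emph{level feedback} is given by real matrices $\Ab,\Bb,\Cb$ and reads
\begin{equation}\label{eq:L}
  \dot\zeta=\Ab\zeta+\Bb\eta,\qquad u=\Cb\zeta,\qquad\zeta\in\RR^n.\tag{L}
\end{equation}
It measures only $\eta$. The open loop is the case $n=0$.

\begin{remark}[The law of \cite{AABV}]\label{rem:same}
The forwarding coordinate of \cite{AABV} is a nonzero functional of the form
$\ell_0\eta+\int\ell\cdot\hat y$, with a piecewise Lipschitz kernel. It is
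built so that $\dot w=c^*w+Gu$ at every smooth state that satisfies the
boundary conditions. In the computation of Lemma~\ref{lem:green}, the volume
terms then force the differential equations \eqref{eq:adj} with $s=c^*$. The
free quantities $(\hat f^-,\hat F^-)$, $\dot\eta$, $\hat\eps(z_b)$ and $\eta$
force, in this order, the continuity of $\ell$, the relation
$\ell_0=-J\ell_1(z_s^*)$, the direction of $\ell(z_b)$, and $D(c^*)=0$. So
$(w,G)$ is a multiple of $(w_{c^*},N(c^*))$, and the law of \cite{AABV} is
\eqref{eq:F} with $s_0=c^*$. The non-resonance conditions $\Delta_z\ne0$ and
$1+m_2\ne0$ imposed there are not needed to define \eqref{eq:F}.
\end{remark}

\subsection{The closed-loop spectrum}

A \emph{mode} is a nonzero solution of the linearized closed loop that is
proportional to $e^{st}$. Let
\begin{equation}\label{eq:Delta}
  \Delta(s)\triangleq
  \begin{cases}
    (s+\kappa)\,D(s)/(s-s_0)&\text{for \eqref{eq:F}},\\
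    \det(s\Ib-\Ab)\,\bigl(D(s)-N(s)\,\Cb(s\Ib-\Ab)^{-1}\Bb\bigr)
    &\text{for \eqref{eq:L}}.
  \end{cases}
\end{equation}
This function is entire, and we set
\begin{equation}\label{eq:omega}
  \omega\triangleq-\sup\{\re s:\ \Delta(s)=0\}.
\end{equation}

\begin{lemma}[Modes]\label{lem:modes}
For both laws, there is a mode with exponent $s$ if and only if $\Delta(s)=0$.
Moreover, $\omega\le\omega_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:defect}, the modes of \eqref{eq:L} are the nonzero solutions of
$D\eta=N\Cb\zeta$, $(s\Ib-\Ab)\zeta=\Bb\eta$. The determinant of this system is
$\Delta$.

The modes of \eqref{eq:F} are the nonzero $(\eta,u)$ at which the two linear
forms $D\eta-Nu$ and $u-\Kf w$ vanish. Their coefficients are entire in $s$. By
\eqref{eq:green} at $s_0$ and by \eqref{eq:defect},
\begin{equation*}
  (s-s_0)(u-\Kf w)=(s+\kappa)\,u
  -\Kf\,\frac{\nu(s_0)}{\nu(s)}\bigl(D(s)\eta-N(s)u\bigr).
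\end{equation*}
The determinant of the two forms is thus $\Delta(s)$ for $s\ne s_0$, and also
at $s_0$ by continuity.

In both cases, a common zero of $D$ and $N$ is a zero of $\Delta$. Next,
$e^{sT}+\mu e^{-sT}$ vanishes at the points
$-\omega_\infty+(2j+1)\pi i/(2T)$, $j\in\mathbb Z$, and
$N(s)\Cb(s\Ib-\Ab)^{-1}\Bb$ is bounded for large $|s|$ in a vertical strip. By
\eqref{eq:asym} and Rouch\'e's theorem on small discs around these points,
$\Delta$ has zeros whose real parts tend to $-\omega_\infty$.
\end{proof}

\begin{proposition}[Design of a level feedback]\label{prop:design}
For every $\beta<\omega_*$, there is a level feedback with $\omega\ge\beta$.
\end{proposition}

\begin{proof}
If $D$ has no zero in $\CC_\beta$, take $n=0$. Otherwise write $D=p_uD_0$,
where $p_u$ is the real monic polynomial that carries the zeros of $D$ in
$\CC_\beta$. Since $N$ does not vanish at these zeros,
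\begin{equation*}
  N/D=q_u/p_u+P,
\end{equation*}
where $q_u$ is real and prime to $p_u$, $\deg q_u<\deg p_u$, and $P$ is
holomorphic near $\CC_\beta$. By Lemma~\ref{lem:asym}, $P$ is bounded on
$\CC_\beta$.

\paragraph*{Step 1: the rational part.} Pole placement with an observer,
applied to a minimal realization of $q_u/p_u$, gives real polynomials $p_0$ and
$q_0$, with $p_0$ monic and $\deg q_0<\deg p_0$, such that
$p_{cl}\triangleq p_up_0-q_uq_0$ has no zero in $\CC_\beta$. The function
$E\triangleq p_uq_0/p_{cl}$ is strictly proper, so
$|E(s)|\le C/(1+|s+\beta|)$ on $\CC_\beta$.

\paragraph*{Step 2: the remainder.} Let $P_M\triangleq MP/(s+\beta+M)$. Then
$|E\,(P-P_M)|\le C\sup|P|/M$ on $\CC_\beta$, which is less than $\frac12$ for
large $M$. The function $P_M$ is continuous on $\CC_\beta\cup\{\infty\}$. By
Fej\'er's theorem, it is a uniform limit of real polynomials in
$(s+\beta-1)/(s+\beta+1)$. Hence there is a real proper fraction $q_r/p_r$,
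with $p_r$ a power of $s+\beta+1$, such that $|E\,(P-q_r/p_r)|<1$ on
$\CC_\beta$.

\paragraph*{Step 3: the controller.} Let $p_c\triangleq p_0p_r+q_0q_r$. Realize
the strictly proper fraction $q_0p_r/p_c$ in companion form, so that
$\det(s\Ib-\Ab)=p_c$. Then
\begin{equation*}
  \Delta=p_cD-q_0p_rN=D_0\,p_r\,p_{cl}\,\bigl(1-E\,(P-q_r/p_r)\bigr),
\end{equation*}
and none of the factors vanishes in $\CC_\beta$.
\end{proof}

\section{The nonlinear closed loop}
\label{sec:nl}

In this section, $\eps$, $v$ and $c$ refer to the current state.

\subsection{A diagonal form}

We remove the Jordan block by taking $\partial_zv$ as an additional unknown. In
the bed we use the Riemann invariants $r_4=v+\Psi(\eps)$ and
$r_5=v-\Psi(\eps)$, where $\Psi'=c/\eps$. With the current state evaluated at
$z=x+\eta\chi(x)$, let
\begin{equation*}
  (U_1,U_2,U_3)\triangleq(\eps-\epsin,\ v-\lambda,\ \partial_zv)\ \text{ on }\Om_1^*,
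  \qquad U_i\triangleq r_i-r_i^*(x)\ \text{ on }\Om_2^*,\quad i=4,5 .
\end{equation*}
Let $\xi=(\eta,\zeta)$, where $\zeta\triangleq u$ for the law \eqref{eq:F}, and
let $Z=(U,\xi)$. We denote by $X$ and $X^1$ the spaces of such pairs with $U$
continuous, respectively $C^1$, on the closed zones, and by $|Z|_0$ and $|Z|_1$
their norms. Near the equilibrium, $|Z|_1$ is equivalent to the sum of $|\xi|$,
the piecewise $C^1$ norm of $y_c-y^*$, and the supremum of $|\partial_z^2v|$ on
the upper zone. The norms $|Z|_{L^2}$ and $|Z|_{H^1}$ also include $|\xi|$.

Let $\lambda_1=\lambda_2=\lambda_3=v$, $\lambda_4=v+c$ and $\lambda_5=v-c$.
Equations \eqref{eq:model} become
$\partial_tU_i+\Lambda_i\partial_xU_i=G_i$, with
\begin{equation}\label{eq:coef}
\begin{gathered}
  \Lambda_i=\frac{\lambda_i-\chi\,\spd}{1+\eta\,\partial_x\chi},\qquad
  G_1=-\eps U_3,\qquad G_2=-\gamma(U_2-u),\qquad G_3=-U_3^2-\gamma U_3,\\
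  G_i=K-\Rc(\eps)(v-v_m)-\Lambda_i\,\partial_xr_i^*,\qquad i=4,5 .
\end{gathered}
\end{equation}
The profile is $C^2$ by \eqref{eq:steady}. So these coefficients are $C^1$
functions of $(x,U(x),\xi,\spd)$, and $\spd$ is a $C^1$ function of the traces
of $U$.

The linearization of $F^+$ is
$\frac{\eps_I}{2c_I}\bigl((c_I+v_I)^2U_4-(c_I-v_I)^2U_5\bigr)$. By the implicit
function theorem, the second relation of \eqref{eq:RH} is therefore locally
equivalent to $U_4=\mathfrak h(U_1,U_2,U_5)$, where $\mathfrak h$ is $C^1$ and
$\partial_{U_5}\mathfrak h(0)=k_I^2$. The boundary conditions are
\begin{equation}\label{eq:bc4}
\begin{gathered}
  U_1(0)=0,\qquad U_2(0)=u,\\
  U_4(z_s^*)=\mathfrak h(U_1,U_2,U_5)(z_s^*),\qquad U_5(z_b)=2u-U_4(z_b),
\end{gathered}
\end{equation}
and the velocity equation at the inlet adds
\begin{equation}\label{eq:bc5}
  U_3(0)=-\dot u/(\lambda+u).
\end{equation}
For the law \eqref{eq:L}, $\dot u$ is a linear function of $\xi$. For
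\eqref{eq:F}, it is given by the next lemma.

\begin{lemma}[Nonlinear forwarding identity]\label{lem:Q}
There is a $C^1$ functional $Q$ on a neighbourhood of $0$ in $X$, with $Q(0)=0$
and $\nabla Q(0)=0$, such that every admissible solution in this neighbourhood
satisfies, whatever the input,
\begin{equation}\label{eq:Q}
  \dot w=s_0w+N(s_0)\,u+Q(Z).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $w$, use \eqref{eq:fixed} with $\dot\eta=\spd$, and integrate by
parts on each zone, where $1+\eta\partial_x\chi$ does not depend on $x$. This
gives $\dot w=H(Z)$, where $H$ involves the values and the traces of the state
but not its derivatives. Thus $H$ is $C^1$ near $0$ in $X$, and $H(0)=0$.

Let $H_1=H-s_0w-N(s_0)u$. By the computation of Lemma~\ref{lem:green},
$\nabla H_1(0)$ vanishes at every $Z\in X^1$ that satisfies the linearization
of \eqref{eq:bc4}. It is therefore a linear combination of the four linearized
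residuals of \eqref{eq:bc4}, on $X^1$ and, by density, on $X$. We obtain $Q$ by
subtracting from $H_1$ the same combination of the nonlinear residuals, which
vanish along solutions.
\end{proof}

For the law \eqref{eq:F}, we use the differential equation
$\dot u=-\kappa u+\Kf Q(Z)$. Both closed loops then take the form
\begin{equation}\label{eq:ext}
  \partial_tU_i+\Lambda_i(Z)\,\partial_xU_i=G_i(Z),\qquad
  \dot\xi=G_0(Z),\qquad U^{in}=\Bc(Z),
\end{equation}
where $U^{in}$ collects the five traces on the left of
\eqref{eq:bc4}--\eqref{eq:bc5}. Let $U^{out}$ collect the opposite traces. The
maps $G_0$ and $\Bc$ are $C^1$ near $0$ in $X$, and
\begin{equation}\label{eq:Bsplit}
  \Bc(Z)=\Bc_0U^{out}+\Bc_1\xi+\Bc_2(Z),\qquad\Bc_2(0)=0,\quad\nabla\Bc_2(0)=0,
\end{equation}
where $\Bc_0$ and $\Bc_1$ are matrices and the first three rows of $\Bc_0$ are
zero. A solution of \eqref{eq:ext} is \emph{classical} if it is continuous in
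$X^1$ and $C^1$ in $X$. We will use the standard fact that the first
derivatives of such a solution satisfy the differentiated equations along the
characteristics.

We write $\Phi(Z)=0$ for the constraints
\begin{equation}\label{eq:Phi}
  U_2(x)-U_2(0)=\Bigl(1+\frac\eta{z_s^*}\Bigr)\int_0^xU_3\quad\text{on }\Om_1^*,
  \qquad\text{and, for \eqref{eq:F},}\quad u=\Kf w .
\end{equation}

\begin{lemma}[Equivalence]\label{lem:equiv}
For $|Z|_0$ small, the admissible solutions of the closed loop are the
classical solutions of \eqref{eq:ext} with $\Phi(Z(0))=0$. They satisfy
$\Phi(Z(t))=0$ and $v_m(t)>0$ at all times.
\end{lemma}

\begin{proof}
We have derived \eqref{eq:ext} from an admissible solution; the continuity of
$\partial_tU_3$ follows from that of $\partial_z^2v$ and the velocity equation.

Conversely, along a classical solution, $\xi$ is $C^2$. On the upper zone,
$\partial_zv$ and $U_3$ both solve $\dot p=-p^2-\gamma p$ along the
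characteristics. They agree at $t=0$ by \eqref{eq:Phi}, and at the inlet by
\eqref{eq:bc5}. So they coincide, and $\partial_z^2v$ is continuous. The
inequalities of Definition~\ref{def:adm}, and $v_m>0$, hold because $|Z|_0$ is
small. We thus have an admissible solution with input $u$. For \eqref{eq:F},
\eqref{eq:Q} gives $\frac{\mathrm d}{\mathrm dt}(u-\Kf w)=s_0(u-\Kf w)$, so
$u=\Kf w$ persists.
\end{proof}

\subsection{Local existence and a damping estimate}

For $Z\in X^1$, let
$\Gc(Z)\triangleq\bigl((G_i-\Lambda_i\partial_xU_i)_{1\le i\le5},\,G_0\bigr)\in X$
be the time derivative prescribed by \eqref{eq:ext}. A classical solution must
satisfy the corner conditions
\begin{equation}\label{eq:corner}
  U^{in}=\Bc(Z),\qquad\Gc(Z)^{in}=\nabla\Bc(Z)\,\Gc(Z).
\end{equation}
We call $Z\in X^1$ \emph{compatible} if \eqref{eq:corner} holds and
$\Phi(Z)=0$. These are the Hugoniot and compatibility conditions of
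\cite[Section~2.3]{AABV}, with the derivatives of the input computed from the
feedback.

The linearization of \eqref{eq:ext} at $0$ has the same structure. Its
solutions are understood along the characteristics, and its state space is
$X_0\triangleq\{Z\in X:U^{in}=\nabla\Bc(0)Z\}$.

\begin{lemma}[Local existence]\label{lem:local}
There are $\tau,\delta_0>0$ and $M\ge1$ with the following property. If $Z_0$
satisfies \eqref{eq:corner} and $|Z_0|_1\le\delta_0$, then \eqref{eq:ext} has a
unique classical solution on $[0,\tau]$ starting at $Z_0$, and
$|Z(t)|_1\le M|Z_0|_1$.

The linearization has a unique continuous solution for each initial state in
$X_0$, and defines a $C_0$-semigroup $S(t)$ on $X_0$. The domain of its
generator $\Ac$ is the set of $Z\in X^1$ that satisfy the linearized corner
conditions, and the graph norm is equivalent to $|\cdot|_1$.
\end{lemma}

\begin{lemma}[Damping estimate]\label{lem:damp}
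Let $0<\beta<\omega_\infty$. There are $\delta_1,C>0$ such that, for every
$t\ge0$, every classical solution of \eqref{eq:ext} with $|Z|_1\le\delta_1$ on
$[0,t]$ satisfies
\begin{equation}\label{eq:damp}
  e^{\beta t}|Z(t)|_1\le C\,|Z(0)|_1+C\sup_{0\le t'\le t}e^{\beta t'}|Z(t')|_0 .
\end{equation}
For the linearization, \eqref{eq:damp} holds without smallness, and it also
holds with $|\cdot|_{H^1}$ in place of $|\cdot|_1$.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:local} and~\ref{app:damp}. The
linearized closed loop is the restriction of $S(t)$ to the closed invariant
subspace
\begin{equation*}
  Y\triangleq\{Z\in X_0:\ \nabla\Phi(0)S(t)Z=0\text{ for all }t\ge0\}.
\end{equation*}
In particular, the eigenvectors of $\Ac$ in the complexification of $Y$ are the
modes of Lemma~\ref{lem:modes}, written in the linearized variables with
$U_3=\partial_xU_2$.

\subsection{The main results}

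\begin{definition}[Decay rate]\label{def:rate}
The nonlinear closed loop is \emph{stable with rate} $\beta>0$ if there are
$\delta,C>0$ such that every compatible $Z_0$ with $|Z_0|_1\le\delta$ gives a
unique admissible solution on $[0,\infty)$, with
\begin{equation}\label{eq:stab}
  |Z(t)|_1\le Ce^{-\beta t}|Z_0|_1,\qquad t\ge0 .
\end{equation}
The supremum of these $\beta$ is its \emph{exact rate}.
\end{definition}

\begin{theorem}[Exact rate of the nonlinear loop]\label{thm:main}
Let $y^*$ be any stationary admissible profile, for any laws satisfying
\eqref{eq:laws}. Close the loop with \eqref{eq:F} or \eqref{eq:L}, and let
$\omega$ be given by \eqref{eq:omega}.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em,itemsep=2pt]
\item \emph{(Nonlinear stability.)} The nonlinear closed loop is stable with
every rate $\beta$ such that $0<\beta<\omega$.
\item \emph{(Sharpness.)} If it is stable with a rate $\beta>0$, then
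$\beta\le\omega$.
\item \emph{(Energy space.)} If $0<\beta<\omega$, the linearized closed loop
satisfies $|S(t)Z|_{L^2}\le Ce^{-\beta t}|Z|_{L^2}$ for all $Z\in Y$ and
$t\ge0$.
\end{enumerate}
\end{theorem}

Since $U_3=\partial_xU_2$ on $Y$, the norm in (iii) is, for \eqref{eq:F},
equivalent to the energy norm of \cite{AABV}. Under the hypotheses of
\cite[Theorem~18(iii)]{AABV}, the estimate proved there applies to the modes
and gives $\omega>0$. So Theorem~\ref{thm:main} yields nonlinear stability in
all these cases.

\begin{proof}
We first obtain the linear decay in the supremum norm. We then transfer it to
the nonlinear system by compactness.

\paragraph*{Step 1: linear decay.} We use Hennion's theorem \cite{Hen}, in the
following form. Let $P$ be a bounded operator on a complex Banach space whose
unit ball is totally bounded for a second norm $|\cdot|$. If
$\|P^jZ\|\le Cr^j\|Z\|+C_j|Z|$ for all $j$ and $Z$, then every spectral value
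of $P$ of modulus larger than $r$ is an eigenvalue of finite multiplicity.

Let $0<\beta<\omega$, so that $\beta<\omega_\infty$ by Lemma~\ref{lem:modes}.
Take $P=S(1)$ on the complexification of $Y^1\triangleq Y\cap D(\Ac)$, with the
norms $|\cdot|_1$ and $|\cdot|_0$. By Lemma~\ref{lem:damp} and the
Arzel\`a--Ascoli theorem, Hennion's theorem applies with $r=e^{-\beta}$. A
spectral value of modulus larger than $e^{-\beta}$ would have a
finite-dimensional eigenspace, invariant under $S(t)$. This space would contain
a mode with $\re s>-\beta$, contrary to \eqref{eq:omega}. So the spectral
radius of $S(1)$ on $Y^1$ is at most $e^{-\omega}$. A resolvent of $\Ac$ is an
isomorphism from $Y$ onto $Y^1$ that commutes with $S(t)$. Hence
\begin{equation}\label{eq:lindecay}
  |S(t)Z|_0\le C_\beta\,e^{-\beta t}|Z|_0,\qquad Z\in Y,\quad 0<\beta<\omega .
\end{equation}

\paragraph*{Step 2: limits of small solutions.} Let $\delta_j\to0$, and let
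$Z_0^j$ be compatible, with $|Z_0^j|_1=O(\delta_j)$. By Lemma~\ref{lem:local},
applied repeatedly, the solutions $Z^j$ exist on any bounded interval for large
$j$, and $|Z^j|_1=O(\delta_j)$ there. The functions $Z^j/\delta_j$ are thus
uniformly Lipschitz in $(t,x)$ on bounded time intervals, and a subsequence
converges locally uniformly.

The characteristics converge uniformly to those of the linearization. Since
$G_i$, $\Bc$ and $\Phi$ vanish and are differentiable at $0$, we can divide by
$\delta_j$ and pass to the limit in the integrated equations, the boundary
conditions and the constraints. The limit is therefore $S(t)\bar Z$, with
$\bar Z=\lim Z_0^j/\delta_j\in Y$.

\paragraph*{Item (i).} Fix $\beta<\beta'<\omega$. Apply Step~2 with
$\delta_j=|Z_0^j|_1$, so that $|\bar Z|_0\le1$. By \eqref{eq:damp} and
\eqref{eq:lindecay} at the rate $\beta'$, we have along the subsequence, for
every $t$,
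\begin{equation*}
  \limsup_{j\to\infty}\frac{|Z^j(t)|_1}{|Z_0^j|_1}
  \le C(1+C_{\beta'})\,e^{-\beta't}.
\end{equation*}
The constant does not depend on the sequence. Choose $t_*$ such that the
right-hand side is smaller than $e^{-\beta t_*}$ at $t=t_*$. There is then
$\delta>0$ such that
\begin{equation*}
  |Z(t_*)|_1\le e^{-\beta t_*}|Z_0|_1
  \qquad\text{for all compatible }Z_0\text{ with }|Z_0|_1\le\delta,
\end{equation*}
since a sequence of counterexamples would contradict the previous inequality.
The state $Z(t_*)$ is again compatible, so we can iterate. With
Lemma~\ref{lem:local} between the times $jt_*$, this gives a global solution
that satisfies \eqref{eq:stab}. It is admissible and unique by
Lemmas~\ref{lem:equiv} and~\ref{lem:local}.

\paragraph*{Item (ii).} Let $\bar Z$ be the real or the imaginary part of the
initial value of a mode with exponent $s$. We construct compatible states
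$\delta\bar Z+o(\delta)$ in $X^1$. Step~2 and \eqref{eq:stab} then give
$|S(t)\bar Z|_0\le Ce^{-\beta t}$, hence $\re s\le-\beta$.

Let $\mathcal E\triangleq\{Z\in X^1:U_3=\partial_xU_2\}$. For $Z\in\mathcal E$,
let $Z^\sharp$ be obtained by dividing $U_3$ by $1+\eta/z_s^*$, so that the
first constraint of \eqref{eq:Phi} holds. For such a state, the second
condition of \eqref{eq:corner} for $i=2$ follows from the first one for
$i=2,3$. Let $\Cc(Z)$ collect the residuals of $Z^\sharp$ in the nine other
corner conditions and, for \eqref{eq:F}, the residual $u-\Kf w$. This map is
continuous near $0$ and differentiable at $0$, because $\nabla\Bc$ is
continuous and $\Gc(0)=0$. Moreover, $\Cc(0)=0$ and $\nabla\Cc(0)\bar Z=0$.

The map $\nabla\Cc(0)$ is onto. To see this, take $\xi=0$ and each $U_i$
supported near its inflow end. The nine linearized corner residuals are then
the five numbers $U_i^{in}$ and, up to linear functions of these, the four
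numbers $-(\Lambda_i(0)\partial_xU_i)^{in}$, $i\ne2$. They can be prescribed
freely, with $U$ arbitrarily small in $L^1$, hence with an arbitrarily small
effect on $w$. For \eqref{eq:F}, the remaining direction is reached with $U=0$,
$\eta=0$, $u=1$.

Let $\mathcal P$ be a linear right inverse of $\nabla\Cc(0)$. On the
finite-dimensional ball $|\alpha|\le\delta$, the continuous map
$\alpha\mapsto\alpha-\Cc(\delta\bar Z+\mathcal P\alpha)$ is $o(\delta)$. By
Brouwer's theorem it has a fixed point $\alpha=o(\delta)$, and
$(\delta\bar Z+\mathcal P\alpha)^\sharp$ is the required state.

\paragraph*{Item (iii).} By \eqref{eq:lindecay}, $\Ac:Y^1\to Y$ is invertible.
We claim that $|\Ac Z|_{L^2}$ and $|Z|_{H^1}$ are equivalent on $Y^1$. The
equations give $|\Ac Z|_{L^2}\le C|Z|_{H^1}$ and
$|Z|_{H^1}\le C(|\Ac Z|_{L^2}+|Z|_0)$. If the claim failed, there would be
$Z^j\in Y^1$ with $|Z^j|_0=1$ and $|\Ac Z^j|_{L^2}\to0$. This sequence is
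bounded in $H^1$, so a subsequence converges in $X$. Its limit is a mode with
$s=0$, which is excluded since $\omega>0$.

For $Z\in Y$, let $\check Z=\Ac^{-1}Z$. The $H^1$ form of \eqref{eq:damp},
together with \eqref{eq:lindecay} and $|\check Z|_0\le C|\check Z|_{H^1}$,
gives
\begin{equation*}
  |S(t)Z|_{L^2}\le C|S(t)\check Z|_{H^1}\le Ce^{-\beta t}|\check Z|_{H^1}
  \le Ce^{-\beta t}|Z|_{L^2}.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}[Stabilization of the nonlinear system]\label{thm:stab}
Let $y^*$ be any stationary admissible profile.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em,itemsep=2pt]
\item \emph{(Forwarding.)} Let $-\omega_1$ be the supremum of the real parts of
the zeros of $D(s)/(s-s_0)$. The law \eqref{eq:F} makes the nonlinear loop
stable with some rate if and only if $\omega_1>0$, and the exact rate is then
$\min(\kappa,\omega_1)$. If $d\ge0$, then $\omega_1>0$. If moreover
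\eqref{eq:thin} holds and $s_0>-d_0/2$, then $\omega_1\ge d_0/2$.
\item \emph{(Level feedback.)} If $0<\beta<\omega_*$, some level feedback makes
the nonlinear loop stable with rate $\beta$. No level feedback does so with a
rate larger than $\omega_*$. If $d\ge0$, then $\omega_*>0$. For an arbitrary
bed, $\omega_*>0$ outside a locally finite set of feed heights, and
$\omega_*=\omega_\infty>0$ outside a countable set.
\end{enumerate}
\end{theorem}

\begin{proof}
For \eqref{eq:F}, $\omega=\min(\kappa,\omega_1)$ by \eqref{eq:Delta}. So (i)
follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:zeros}. The first
two statements of (ii) follow from Theorem~\ref{thm:main},
Proposition~\ref{prop:design} applied with a number in $(\beta,\omega_*)$, and
Lemma~\ref{lem:modes}. The other two follow from Lemma~\ref{lem:mu} and
Propositions~\ref{prop:zeros} and~\ref{prop:generic}.
\end{proof}

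\begin{remark}[Initializing the controller]
The corner conditions involve $u(0)$, $\dot u(0)$ and $\ddot u(0)$. These can
be set freely by adding to $u$ a solution of
$(\frac{\mathrm d}{\mathrm dt}+\omega_\infty)^3\varphi=0$. The result is again
a level feedback, with three more states and the same $\omega$.
\end{remark}

\section{Illustrative examples}
\label{sec:ex}

\subsection{A drag law for which every bed is stable}
\label{ssec:drag}

The drag used in \cite{AABV} is
$\Rc=\gamma\,\eps(1-\eps_c)/((1-\eps)\eps_c)$ for $\eps>\eps_c$. It satisfies
$\eps\Rc'/\Rc=1/(1-\eps)$. Since $v-v_m^*=v(1-\eps/\eps_b)$ and $\eps_b<1$,
\begin{equation*}
  d=\Rc\Bigl(1-\Sd^2\,\frac{1-\eps/\eps_b}{1-\eps}\Bigr)\ge\Rc\,(1-\Sd^2)>0 .
\end{equation*}
This holds for every stress law and every admissible profile. All these
profiles are thus locally exponentially stable in open loop, by
Theorem~\ref{thm:main} with $n=0$. The forwarding law, whenever it is defined,
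stabilizes them for every $\kappa>0$. The limits of the certificate of
\cite{AABV}, a compressive modulus above about $0.10$~MPa and a bed thinner
than about $60$~cm, are therefore not limits of the feedback.

\subsection{The laboratory settler}

We take the equilibrium computed in \cite[Section~6]{AABV}. The values reported
there give
\begin{equation*}
  \eps_b-\eps_I\le6\times10^{-5},\qquad m\le115~\mathrm{s},\qquad
  \Sd\le3\times10^{-4},\qquad15\le d\le15.3~\mathrm{s}^{-1}.
\end{equation*}
The left-hand side of \eqref{eq:thin} is then below $3\times10^{-3}$. The pole
computed there is $s_0\approx-5.185\times10^{-6}$~s$^{-1}$, and its input gain
is not zero. By Proposition~\ref{prop:zeros}, all the other zeros of $D$ have
$\re s\le-7.5$~s$^{-1}$, so $\omega_1$ and $\omega_*$ are at least
$7.5$~s$^{-1}$. Thus forwarding gives the nonlinear system the exact rate
$\kappa$, for every $\kappa\le7.5$~s$^{-1}$. Formula \eqref{eq:mu} gives
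$\omega_\infty\approx7.67$~s$^{-1}$. Table~\ref{tab:rates} compares the rates.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & system & measurement & rate (s$^{-1}$)\\
\midrule
\cite[Theorem~18]{AABV}, $\kappa=0.3$ & linearized & full state & at least $0.0155$\\
Theorem~\ref{thm:stab}(i), $\kappa\le7.5$ & nonlinear & full state & exactly $\kappa$\\
Theorem~\ref{thm:stab}(ii) & nonlinear & interface level & any value below $7.5$\\
\bottomrule
\end{tabular}
\caption{Decay rates of the norm for the laboratory settler. The value
$3.11\times10^{-2}$~s$^{-1}$ of \cite{AABV} concerns the squared norm.}
\label{tab:rates}
\end{table}

\subsection{Beds that forwarding cannot stabilize}

Some condition such as $d\ge0$ is needed in Theorem~\ref{thm:stab}(i).

\begin{proposition}[Unstable beds]\label{prop:unstable}
Start from any stationary admissible profile. By changing only the drag on
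$(\eps_c,1)$, within the class \eqref{eq:laws}, and the thickness of the bed,
one obtains a stationary admissible profile for which $D$ has non-real zeros
with positive real part.
\end{proposition}

The construction is given in Appendix~\ref{app:unstable}. For such a bed,
neither the open loop nor any law \eqref{eq:F} is exponentially stable. A level
feedback still stabilizes it, outside a locally finite set of feed heights.

\section{Conclusion}
\label{sec:conclusion}

A short wave loses amplitude on each round trip through a stationary bed,
whatever the constitutive laws. This fact controls the derivatives of the
nonlinear solution and leaves finitely many modes to the feedback. As a result,
the decay rate of the nonlinear loop is read from its characteristic function,
and the interface level is a sufficient measurement.

Three questions remain. First, the basin of attraction is not quantified. It
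lies inside the admissible class, whose compression margin is
$1.5\times10^{-7}$ for the laboratory settler \cite{AABV}, and $v_m>0$ is
guaranteed only within it. Second, the order of the controller and the constant
in \eqref{eq:stab} may be very large for fast rates, and the bound $\omega_*$
is proved only for the laws \eqref{eq:F} and \eqref{eq:L}. Third, we do not
know whether an unstable bed can actually have $\omega_*\le0$ at an exceptional
feed height.

\appendix

\section{Proof of the high-frequency asymptotics}
\label{app:asym}

Let $\varsigma=\int_\eps^{\eps_b}m\in[0,T]$ and
$X_\pm\triangleq\psi\pm\Upsilon/m$. With $\varrho=\partial_\varsigma\ln m$,
\eqref{eq:string} becomes
\begin{equation}\label{eq:X}
  \partial_\varsigma X_\pm=\Bigl(\pm s+\frac{\pm d-\varrho}2\Bigr)X_\pm
  +\frac{\pm d+\varrho}2\,X_\mp .
\end{equation}
We claim that its transfer matrix from $0$ to $\varsigma$ is
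\begin{equation}\label{eq:transfer}
  \sqrt{m_b/m}\,\diag\bigl(e^{\Theta},e^{-\Theta}\bigr)+o(e^{\varsigma|\re s|}),
  \qquad\Theta\triangleq s\varsigma+\frac12\int_0^\varsigma d,
\end{equation}
as $|s|\to\infty$, uniformly in $\varsigma$. An integrating factor independent
of $s$ reduces \eqref{eq:X} to
$\partial_\varsigma\tilde X_\pm=\pm s\tilde X_\pm+o_\pm\tilde X_\mp$, with
$o_\pm$ continuous. Gr\"onwall's lemma gives
$|\tilde X(\varsigma)|\le Ce^{\varsigma|\re s|}|\tilde X(0)|$. Moreover,
\begin{equation*}
  \tilde X_+(\varsigma)-e^{s\varsigma}\tilde X_+(0)
  =\int_0^\varsigma o_+\,e^{s(\varsigma-t)}\tilde X_-\dd t,
\end{equation*}
and
\begin{equation*}
  2s\,e^{s(\varsigma-t)}\tilde X_-
  =-\partial_t\bigl(e^{s(\varsigma-t)}\tilde X_-\bigr)
  +o_-\,e^{s(\varsigma-t)}\tilde X_+ .
\end{equation*}
If the factor $o_+$ in the integral is replaced by a $C^1$ function, an
integration by parts bounds the integral by
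$Ce^{\varsigma|\re s|}|\tilde X(0)|/|s|$. By uniform approximation of $o_+$,
the integral itself is $o(e^{\varsigma|\re s|})|\tilde X(0)|$. The same holds
for $\tilde X_-$, which proves \eqref{eq:transfer}.

At the bottom, $X_+=1+1/\Sd_b$ and $X_-=-k_bX_+$. By \eqref{eq:Dstring},
\begin{equation}\label{eq:DX}
  D=\Bigl(\frac{X_++X_-}2+sJm_I\,\frac{1+\Sd_I}2\,(X_+-k_IX_-)\Bigr)
  \Big|_{\varsigma=T}.
\end{equation}
Together with \eqref{eq:transfer}, this gives \eqref{eq:asym}.

Since $\theta\ge0$, we also have $|\ell|\le C_\beta e^{T|\re s|}$ in the bed for
$s\in\CC_\beta$. On $\Om_1^*$, let $t=(z_s^*-x)/\lambda$ and
$j=\ell_1+\lambda\ell_2$. The solution of \eqref{eq:adj} is
\begin{equation*}
  j(x)=e^{-st}j(z_s^*),\qquad
  \ell_2(x)=e^{-(s+\gamma)t}\ell_2(z_s^*)
  +\frac{s}{\gamma\lambda}\,e^{-st}(1-e^{-\gamma t})\,j(z_s^*).
\end{equation*}
The bound on $N$ follows from \eqref{eq:DN}.\qed

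\section{Proof of the local existence lemma}
\label{app:local}

We use an iteration along the characteristics, as in \cite{LY}. Let
$\delta=|Z_0|_1$ and
$\varpi\triangleq\sup_{|Z|_0\le2\delta}\|\nabla\Bc_2(Z)\|$, which tends to $0$
with $\delta$. We take $\tau$ smaller than all the crossing times, so that the
characteristics through the outgoing traces come from $t=0$. Let $\mathcal K$
be the set of $Z\in C([0,\tau];X^1)\cap C^1([0,\tau];X)$ with
\begin{equation*}
  Z(0)=Z_0,\qquad\dot Z(0)=\Gc(Z_0),\qquad
  |\dot Z|_0\le M_1\delta,\qquad|Z|_1\le M\delta .
\end{equation*}
The constants $M_1$ and $M$ are fixed below. We require $M_1\tau$, $M_1\varpi$
and $M_1\delta$ to be at most $1$, so that $|Z|_0\le2\delta$ on $\mathcal K$.
For $M_1$ and $M$ large, $\mathcal K$ is not empty: it contains the solution of
\eqref{eq:ext} with the coefficients frozen at $Z_0$ and the inflow
$U_0^{in}+t\,\Gc(Z_0)^{in}$.

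\paragraph*{The iteration.} For $Z\in\mathcal K$, let $\bar Z=\Tc Z$ solve
\begin{equation*}
  \partial_t\bar U_i+\Lambda_i(Z)\partial_x\bar U_i=G_i(Z),\qquad
  \partial_t\bar\xi=G_0(Z),\qquad
  \bar U^{in}=\Bc_0\bar U^{out}+\Bc_1\bar\xi+\Bc_2(Z),
\end{equation*}
with $\bar Z(0)=Z_0$. The outgoing traces are determined first. What remains
are scalar transport problems with $C^1$ coefficients and data, compatible by
\eqref{eq:corner}. So $\bar Z$ is $C^1$. Along the characteristics,
$\bar V=\partial_t\bar U$ satisfies
\begin{equation}\label{eq:Vbar}
\begin{gathered}
  \frac{\mathrm d}{\mathrm dt}\bar V_i=\nabla G_i(Z)\dot Z
  -\bigl(\nabla\Lambda_i(Z)\dot Z\bigr)\frac{G_i(Z)-\bar V_i}{\Lambda_i(Z)},\\
  \bar V^{in}=\Bc_0\bar V^{out}+\Bc_1G_0(Z)+\nabla\Bc_2(Z)\dot Z .
\end{gathered}
\end{equation}
Hence $|\partial_t\bar Z|_0\le C_1\delta(1+M_1\tau+M_1\varpi)$, with $C_1$
independent of $M_1$ and $M$. We fix $M_1\ge3C_1$. Since
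$\partial_x\bar U_i=(G_i-\bar V_i)/\Lambda_i$, we can then fix $M$ so that
$\Tc$ maps $\mathcal K$ into itself.

\paragraph*{Convergence.} The difference of two images solves transport
problems with zero initial data. Its sources are bounded by a multiple of the
difference of the arguments, and $\Bc_2$ is $\varpi$-Lipschitz. So $\Tc$ has
the Lipschitz constant $C(\tau+\varpi)$ in $C([0,\tau];X)$, which is at most
$\frac12$ for small $\tau$ and $\delta_0$. The iterates $Z^j$ converge
uniformly to a Lipschitz function $Z$.

For the derivatives we use the fibre contraction argument of Hirsch and
Pugh \cite{HP}. Let $\mathcal K'$ be the set of $W\in C([0,\tau];X)$ with
$W(0)=\Gc(Z_0)$ and $|W|_0\le M_1\delta$. Replacing $\dot Z$ by $W$ in
\eqref{eq:Vbar} defines a map $\Tc_Z:W\mapsto(\bar V,G_0(Z))$ of $\mathcal K'$
into itself. Its Lipschitz constant is again $C(\tau+\varpi)\le\frac12$. The
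same holds for $\Tc_{Z^j}$, and $\dot Z^{j+1}=\Tc_{Z^j}\dot Z^j$. For fixed
$W$, $\Tc_{Z^j}W\to\Tc_ZW$ uniformly, because the characteristics and the
coefficients converge uniformly and the data match at the corners. If $W$ is
the fixed point of $\Tc_Z$, then
\begin{equation*}
  \sup_t|\dot Z^{j+1}-W|_0\le\tfrac12\sup_t|\dot Z^j-W|_0+o(1).
\end{equation*}
Thus $\dot Z^j$ converges uniformly, and so does $\partial_xU^j$. The limit $Z$
is a classical solution. The estimate on differences, applied on successive
short intervals, gives uniqueness.

\paragraph*{The linearization.} Here the speeds do not depend on $Z$. The map
$\Tc$ is therefore a contraction on the continuous functions starting at any
given $Z_0\in X_0$, and this defines $S(t)$. If $Z_0\in X^1$ satisfies the
linearized corner conditions, its orbit is classical by the above, so
$Z_0\in D(\Ac)$. Conversely, if $Z_0\in D(\Ac)$, then $\partial_tU$ is
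continuous. By the equations, so is $\partial_xU$, and differentiating the
boundary conditions gives the corner conditions. The equations also show that
$|Z|_0+|\Ac Z|_0$ is equivalent to $|Z|_1$.\qed

\section{Proof of the damping estimate}
\label{app:damp}

Let $V=\partial_tU$ and $\Dc_i=\partial_t+\Lambda_i\partial_x$. By
\eqref{eq:ext},
\begin{equation*}
  |\dot\xi|\le C|Z|_0,\qquad|\dot Z|_0\le C|Z|_1,\qquad
  |Z|_1\le C\bigl(|Z|_0+\sup\nolimits_x|V|\bigr).
\end{equation*}
Let $\alpha\in(0,1)$, to be fixed at the end. The constants $C$ do not depend
on $\alpha$, whereas $C_\alpha$ and $\delta_1$ may. None of them depends on
$t$. We write $\Oc$ for any term bounded by $C\alpha|Z|_1+C_\alpha|Z|_0$. We
set $\mathsf N_j\triangleq\sup_{t'\le t}e^{\beta t'}|Z(t')|_j$ for $j=0,1$, and
write $\mathsf E$ for any quantity of the form
\begin{equation*}
  C_\alpha\bigl(|Z(0)|_1+\mathsf N_0\bigr)+C\alpha\,\mathsf N_1 .
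\end{equation*}
It is enough to prove that $\mathsf N_1\le\mathsf E$, since \eqref{eq:damp}
then follows by taking $C\alpha\le\frac12$. For $\delta_1$ small,
differentiating \eqref{eq:ext} in time gives
\begin{equation}\label{eq:V}
  \Dc_iV_i=\nabla G_i(0)\dot Z+\Oc,\qquad V^{in}=\Bc_0V^{out}+\Oc .
\end{equation}

\paragraph*{Upper zone.} By \eqref{eq:coef}, \eqref{eq:V} reads
\begin{equation*}
  \Dc_3V_3=-\gamma V_3+\Oc,\qquad\Dc_2V_2=-\gamma V_2+\Oc,\qquad
  \Dc_1V_1=-\epsin V_3+\Oc .
\end{equation*}
The inflow values are $\Oc$, because the first three rows of $\Bc_0$ vanish.
Each backward characteristic reaches the inlet or $t=0$ in a bounded time.
Integrating in the order $3,2,1$, we get $e^{\beta t'}|V_i(t',x)|\le\mathsf E$
for $i\le3$ and $t'\le t$.

\paragraph*{Decoupling in the bed.} Let $\{i,j\}=\{4,5\}$. By \eqref{eq:coef},
\begin{equation*}
  \Dc_iV_i=b_iV_i+e_iV_j+\vartheta_i\,\dot\spd+\Oc,\qquad
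  \vartheta_i\triangleq\chi\,\partial_xr_i^*\in C^1,
\end{equation*}
where $b_i$ and $e_i$ are continuous functions of $x$. The two coupling terms
are derivatives along the characteristic, up to remainders, since
\begin{equation*}
  \Dc_iU_j=(1-\Lambda_i/\Lambda_j)V_j+O(|Z|_0),\qquad
  \Dc_i(\vartheta_i\spd)=\vartheta_i\dot\spd+O(|Z|_0).
\end{equation*}
Choose $n_i\in C^1$ with
$|e_i-n_i(1-\Lambda_i(0)/\Lambda_j(0))|\le\alpha$, and let
$W_i\triangleq V_i-n_iU_j-\vartheta_i\spd$. Then $W_i=V_i+\Oc$, and
\begin{equation}\label{eq:W}
\begin{gathered}
  \Dc_iW_i=b_iW_i+\Oc,\qquad W_5(z_b)=-W_4(z_b)+\Oc,\\
  W_4(z_s^*)=k_I^2W_5(z_s^*)+O\bigl(|V_1(z_s^*)|+|V_2(z_s^*)|\bigr)+\Oc .
\end{gathered}
\end{equation}

\paragraph*{The gain of a round trip.} In this paragraph the coefficients are
those of the profile. The upper sign refers to $i=4$ and the lower one to
$i=5$. We have
\begin{equation*}
  \partial_{r_i}v=\frac12,\quad\partial_{r_i}\eps=\pm\frac{\eps}{2c},\quad
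  \partial_{r_i}\lambda_i=\frac12\Bigl(1+\frac{\eps c'}c\Bigr)
  =-\frac{\eps\,\Sd'}{2\Sd},\quad
  \partial_xr_i^*=(\pm c-v)\frac{\partial_x\eps}\eps .
\end{equation*}
Hence \eqref{eq:coef} gives
\begin{equation*}
  b_i=-\frac\Rc2\mp\frac{\eps(v-v_m^*)\Rc'}{2c}
  +(\pm c-v)\frac{\partial_x\Sd}{2\Sd},\qquad
  \frac{b_4}{c+v}+\frac{b_5}{c-v}=-\frac{cd}a+\partial_x\ln k .
\end{equation*}
Since $(c/a)\dd x=m\dd\eps$, we obtain
\begin{equation}\label{eq:gain}
  k_I^2\exp\int_{\Om_2^*}\Bigl(\frac{b_4}{c+v}+\frac{b_5}{c-v}\Bigr)\dd x=\mu,
  \qquad
  \int_{\Om_2^*}\Bigl(\frac1{c+v}+\frac1{c-v}\Bigr)\dd x=2T .
\end{equation}

\paragraph*{Closing the estimate.} Let
$\mathsf W\triangleq\sup_{t'\le t}e^{\beta t'}|W_4(t',z_s^*)|$. From
$(t',z_s^*)$, follow the characteristic of $W_5$ backward to the bottom, then
that of $W_4$ backward to the interface. If this path meets $t=0$, then
\eqref{eq:W} gives $e^{\beta t'}|W_4(t',z_s^*)|\le\mathsf E$. Otherwise, by
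\eqref{eq:gain}, its duration is $2T+O(\delta_1)$ and its gain is
$\mu+O(\delta_1)$ in absolute value. Therefore
\begin{equation*}
  \mathsf W\le\bigl(\mu e^{2\beta T}+O(\delta_1)\bigr)\mathsf W+\mathsf E .
\end{equation*}
Since $\mu e^{2\beta T}<1$, this gives $\mathsf W\le\mathsf E$ for small
$\delta_1$. Integrating \eqref{eq:W} once more bounds $e^{\beta t'}|W_4|$, and
then $e^{\beta t'}|W_5|$, by $\mathsf E$ in the whole bed. Hence
$\mathsf N_1\le\mathsf E$.

\paragraph*{The linearization.} The same proof applies, and no smallness is
needed. In this case the boundary remainders are bounded by $C_\alpha|Z|_0$,
and the interior ones, pointwise, by $\alpha|V(t',x)|+C_\alpha|Z|_0$.

For the $H^1$ estimate, replace $|\cdot|_1$ by $|\cdot|_{H^1}$ in $\mathsf N_1$
and $\mathsf E$. Measure a trace $g$, extended by zero to negative times, by
$\sup_{t'\le t}e^{\beta t'}\|g\|_{L^2(t'-1,t')}$. The characteristics of each
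family are time translates of a single curve, whose speed is bounded above and
below. By the Cauchy--Schwarz inequality and Fubini's theorem, the initial data
and the integrated remainders therefore contribute at most $\mathsf E$ to each
trace. A round trip is now an exact delay $2T$ with the factor $-\mu$, so again
$\mathsf W\le\mu e^{2\beta T}\mathsf W+\mathsf E$. Finally, up to the same
contributions, the $L^2$ norm in $x$ of each $V_i$ ($i\le3$) or $W_i$ ($i\ge4$)
is bounded by that of the inflow traces over a bounded time window. Hence
$\mathsf N_1\le\mathsf E$.\qed

\section{Construction of an unstable bed}
\label{app:unstable}

We trap a wave between two steep increases of the drag. Keep $\sigma_e$, $K$,
$\gamma$, $\epsin$ and $v_m^*$. Then $\eps_I$, $\eps_b$ and the functions
$v,c,a$ of $\eps$ are unchanged. Every drag in the class \eqref{eq:laws} with
$\Gamma>0$ on $[\eps_I,\eps_b]$ gives a stationary admissible bed, of thickness
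$\int a/\Gamma\dd\eps$.

With $\Xi\triangleq\Upsilon-v\psi/\Gamma$, Lemma~\ref{lem:string} reads
\begin{equation}\label{eq:Xi}
\begin{gathered}
  \psi'=-s\Bigl(\Xi+\frac v\Gamma\psi\Bigr),\qquad
  \Xi'=\frac{sv}\Gamma\,\Xi
  -\Bigl(\frac{(s+\Rc)a}{\Gamma^2}-\frac{2v}{\eps\Gamma}\Bigr)\psi,\\
  \psi_b=1,\qquad\Xi_b=\frac{a_b}{Kf^*},\qquad
  D=\psi_I+sJ\Bigl(\Xi_I+\frac{2v_I}{\Gamma_I}\psi_I\Bigr).
\end{gathered}
\end{equation}
These formulas do not contain $\Rc'$, so they also define $D$ when $\Rc$ is a
step function.

\paragraph*{Step 1: a drag with two steps.} Fix $\eps_0\in(\eps_I,\eps_b)$,
$\rho>1$ and a small $\tau>0$. Let $\Rc$ be equal to $\Rc_1=\gamma$ for
$\eps<\eps_0$, to $\Rc_2$ on $[\eps_0,\eps_0+\tau)$, and to $\Rc_3$ beyond.
Choose $\Rc_1<\Rc_2<\Rc_3$ so that the corresponding values $m_j$ of $c/\Gamma$
at $\eps_0$ satisfy $m_3/m_2=m_2/m_1=\rho$. Then $\Gamma>0$, because
$\Gamma/\eps=\gamma(\lambda-v)>0$ on the first piece, and $\Gamma/\eps$
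increases with $\eps$ when $\Rc$ is constant.

We have $X_\pm=(1\pm\Sd)\psi\pm\Xi/m$, and $(\psi,\Xi)$ is continuous. As
$\tau\to0$, crossing either step towards smaller $\eps$ therefore multiplies
$(X_+,X_-)^\top$ by a matrix that tends to
\begin{equation*}
  \Jb=\frac12\begin{pmatrix}
  (1+\Sd)+\rho(1-\Sd)&(1+\Sd)(1-\rho)\\
  (1-\Sd)(1-\rho)&(1-\Sd)+\rho(1+\Sd)
  \end{pmatrix},\qquad\Sd=\Sd(\eps_0).
\end{equation*}
Let $s=\sigma/\tau$ with $\re\sigma>0$. By \eqref{eq:X}, the transfer matrix of
the middle piece tends to $\diag(e^{\sigma m_2},e^{-\sigma m_2})$. By
\eqref{eq:transfer}, those of the two outer pieces tend to $\diag(1,0)$ after
division by their dominant diagonal terms. In view of \eqref{eq:DX},
$D(\sigma/\tau)$, divided by a holomorphic function without zeros, converges
locally uniformly on $\re\sigma>0$ to
\begin{equation*}
  \Jb_{11}^2\,e^{\sigma m_2}+\Jb_{12}\Jb_{21}\,e^{-\sigma m_2}.
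\end{equation*}
As $\rho\to\infty$, the ratio $\Jb_{12}\Jb_{21}/\Jb_{11}^2$ tends to
$(1+\Sd)/(1-\Sd)>1$. Fix $\rho$ so that it exceeds $1$. The limit function then
has non-real zeros with $\re\sigma>0$. By Hurwitz's theorem, the same is true
of $D$ for some small $\tau$, which we now fix.

\paragraph*{Step 2: smoothing.} Take drags $\Rc^j$ in the class
\eqref{eq:laws} such that, on $[\eps_c,\eps_b]$, $\Rc^j\le\Rc+1/j$ and
$\Rc^j\to\Rc$ away from the two steps. For large $j$, the functions $\Gamma^j$
are bounded below by a positive constant on $[\eps_I,\eps_b]$. The coefficients
of \eqref{eq:Xi} converge in $L^1$, and $\Gamma_I^j\to\Gamma_I$. So the
characteristic functions converge locally uniformly to $D$, and a second
application of Hurwitz's theorem proves Proposition~\ref{prop:unstable}.\qed

\begin{thebibliography}{99}\small

\bibitem{Ali} S.~Alinhac. Existence d'ondes de rar\'efaction pour des
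syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels.
\emph{Comm. Partial Differential Equations}, 14:173--230, 1989.

\bibitem{AABV} M.~O.~Amirat, V.~Andrieu, M.~Bajodek, and C.~Valentin. Boundary
stabilization of a moving interface in a $2\times2$ weakly hyperbolic system of
balance laws: application to continuous sedimentation. arXiv:2610.41632, 2026.

\bibitem{Bar} J.~B\"arlin. Nonlocalized damping estimates for hyperbolic
systems of balance laws in one space dimension. arXiv:2604.27877, 2026.

\bibitem{BCHS2} G.~Bastin, J.-M.~Coron, A.~Hayat, and P.~Shang. Boundary
feedback stabilization of hydraulic jumps. \emph{IFAC J. Syst. Control},
7:100026, 2019.

\bibitem{BCHS1} G.~Bastin, J.-M.~Coron, A.~Hayat, and P.~Shang. Exponential
boundary feedback stabilization of a shock steady state for the inviscid
Burgers equation. \emph{Math. Models Methods Appl. Sci.}, 29:271--316, 2019.

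\bibitem{CN} J.-M.~Coron and H.-M.~Nguyen. Dissipative boundary conditions for
nonlinear 1-D hyperbolic systems: sharp conditions through an approach via
time-delay systems. \emph{SIAM J. Math. Anal.}, 47:2220--2240, 2015.

\bibitem{CG} R.~F.~Curtain and K.~Glover. Robust stabilization of infinite
dimensional systems by finite dimensional controllers.
\emph{Systems Control Lett.}, 7:41--47, 1986.

\bibitem{FR} G.~Faye and L.~M.~Rodrigues. Exponential asymptotic stability of
Riemann shocks of hyperbolic systems of balance laws. arXiv:2207.12686, 2022.

\bibitem{Hen} H.~Hennion. Sur un th\'eor\`eme spectral et son application aux
noyaux lipchitziens. \emph{Proc. Amer. Math. Soc.}, 118:627--634, 1993.

\bibitem{HP} M.~W.~Hirsch and C.~C.~Pugh. Stable manifolds and hyperbolic sets.
In \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, pages 133--163. AMS,
1970.

\bibitem{Lax} P.~D.~Lax. Development of singularities of solutions of nonlinear
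hyperbolic partial differential equations. \emph{J. Math. Phys.}, 5:611--613,
1964.

\bibitem{LY} T.-T.~Li and W.-C.~Yu. \emph{Boundary Value Problems for
Quasilinear Hyperbolic Systems}. Duke University Mathematics Series V, 1985.

\bibitem{LRXX} T.~Luo, J.~Rauch, C.~Xie, and Z.~Xin. Stability of transonic
shock solutions for one-dimensional Euler--Poisson equations.
\emph{Arch. Ration. Mech. Anal.}, 202:787--827, 2011.

\bibitem{NRL} A.~F.~Neves, H.~de~S.~Ribeiro, and O.~Lopes. On the spectrum of
evolution operators generated by hyperbolic systems. \emph{J. Funct. Anal.},
67:320--344, 1986.

\bibitem{Per} V.~Perrollaz. Asymptotic stabilization of stationnary shock waves
using a boundary feedback law. arXiv:1801.06335, 2018.

\bibitem{RXX} J.~Rauch, C.~Xie, and Z.~Xin. Global stability of steady
transonic Euler shocks in quasi-one-dimensional nozzles.
\emph{J. Math. Pures Appl.}, 99:395--408, 2013.

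\bibitem{SYZ} A.~Sukhtayev, Z.~Yang, and K.~Zumbrun. Spectral stability of
hydraulic shock profiles. \emph{Phys. D}, 405:132360, 2020.

\bibitem{YZ} Z.~Yang and K.~Zumbrun. Stability of hydraulic shock profiles.
\emph{Arch. Ration. Mech. Anal.}, 235:195--285, 2020.

\end{thebibliography}

\end{document}
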